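\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathscr W}
\newcommand{\Leb}{\mathscr L}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Inner-stationary homeomorphisms]{Inner-stationary homeomorphisms of the $p$-harmonic energy}
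\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar homeomorphism of finite Dirichlet energy that is stationary under inner variations is harmonic. This theorem of Iwaniec, Kovalev and Onninen answers a question of Eells and Lemaire. We show that its analogue for the $p$-harmonic energy fails for every $p\ne2$. Every smooth orientation-preserving diffeomorphism is a uniform limit of inner-stationary homeomorphisms that have the same boundary values, have Jacobians between two positive constants, and are Lipschitz on no disk. These homeomorphisms have finite energy; in fact they can be taken in $\W^{1,s}$ for any $s<\max\{2,2p-2\}$. The exponent is sharp: an inner-stationary mapping with bounded Jacobian that reaches it belongs locally to $\W^{1,r}$ for all finite $r$.
\end{abstract}

\section{Introduction}

We consider mappings $h\colon\Omega\to\R^2$ of a bounded planar domain and their \emph{$p$-harmonic energy}
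\[
\mathsf E_p[h]=\int_\Omega|Dh|^p\,dx,\qquad 1<p<\infty .
\]
Here $|\cdot|$ is the Hilbert--Schmidt norm, and we write $J_h=\det Dh$. When this energy is minimized among homeomorphisms or their limits, the competitor $h+t\varphi$ need not be admissible. The $p$-harmonic system
\begin{equation}\label{eq:outer}
\Div\big(|Dh|^{p-2}Dh\big)=0
\end{equation}
is then unavailable; see \cite{KO}, and \cite{Ba} for the same obstacle in elasticity. Smooth changes of the independent variable remain admissible. They lead to the \emph{inner-variational}, or \emph{energy-momentum}, equation
\begin{equation}\label{eq:inner}
\Div T(Dh)=0,\qquad T(F)=p\,|F|^{p-2}F^{\mathsf T}F-|F|^pI ,
\end{equation}
where $T(0)=0$. A mapping $h\in\W^{1,p}_{\loc}(\Omega,\R^2)$ that satisfies \eqref{eq:inner} in the sense of distributions is called \emph{inner-stationary}. For diffeomorphisms of class $\mathscr C^2$ the equations \eqref{eq:outer} and \eqref{eq:inner} are equivalent.

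For $p=2$, equation \eqref{eq:inner} says that the Hopf product $h_z\overline{h_{\bar z}}$ is holomorphic. Eells and Lemaire asked when this implies harmonicity \cite{EL1,EL2}. Jost \cite{Jo} showed that an almost everywhere positive Jacobian is not enough, and H\'elein \cite{He} gave an affirmative answer for quasiconformal homeomorphisms. Iwaniec, Kovalev and Onninen then proved the following for $p=2$:
\begin{itemize}
\item Every inner-stationary homeomorphism is harmonic \cite{IKO1}.
\item Every inner-stationary mapping with $J_h\ge0$ is locally Lipschitz \cite{IKO2}.
\end{itemize}
The second result covers further conformally invariant energies; for more on those see \cite{MY,GuT}. The energy $\mathsf E_p$ with $p\ne2$ is not conformally invariant, and it has no holomorphic Hopf product. This leaves the $p$-harmonic form of the Eells--Lemaire problem.

\begin{question}\label{q}
Let $p\ne2$. Is every inner-stationary homeomorphism $p$-harmonic? Is it at least locally Lipschitz?
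\end{question}

To our knowledge the question has been open for every $p\neq 2$. For energies of nonlinear elasticity, Bauman, Owen and Phillips \cite{BOP} obtained higher regularity of solutions assumed to be $\mathscr C^{1,\alpha}$. Sivaloganathan and Spector \cite{SS} gave a solution of energy-momentum equations that is discontinuous at countably many points, and another that is $\mathscr C^1$ but not $\mathscr C^2$. Duse \cite{Du} used orthogonal gradients to produce nowhere $\mathscr C^1$ solutions for a large class of integrands. Those mappings are Lipschitz and their Jacobians change sign. He also studied a sufficient condition for irregularity under the constraint $J_h>0$.

We answer both parts of Question \ref{q} in the negative. The relevant exponent is
\[
s_p=\max\{2,\ 2p-2\}.
\]
Note that $s_p>p$ exactly when $p\ne2$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $p\ne2$, and $p<s<s_p$. Let $h_\circ$ be a smooth diffeomorphism defined on a neighborhood of $\overline\Omega$, with $0<\alpha<J_{h_\circ}<\beta<\infty$ on $\overline\Omega$. For every $\delta>0$ there is a homeomorphism $h$ of $\overline\Omega$ onto $h_\circ(\overline\Omega)$ such that
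\begin{enumerate}[\rm(i)]
\item $h=h_\circ$ on $\partial\Omega$, and $|h-h_\circ|<\delta$ in $\Omega$;
\item $h$ and $h^{-1}$ belong to $\W^{1,s}$, with norms bounded independently of $\delta$, and $\alpha\le J_h\le\beta$ almost everywhere;
\item $h$ is inner-stationary for $\mathsf E_p$;
\item $\int_B|Dh|^{s_p}\,dx=\infty$ for every disk $B\subset\Omega$.
\end{enumerate}
\end{theorem}

Weak solutions of \eqref{eq:outer} are of class $\mathscr C^1$ \cite{Uh,To}. Thus $h$ is neither Lipschitz nor $p$-harmonic on any disk. Letting $\delta\to0$, first with $h_\circ$ the identity and then with an $h_\circ$ that does not solve \eqref{eq:inner}, we obtain the following.

\begin{corollary}
Let $p\ne2$ and $0<\eps<1$. There are infinitely many inner-stationary homeomorphisms of $\overline\Omega$ onto itself that have finite energy, fix $\partial\Omega$ pointwise, and satisfy $|J_h-1|\le\eps$. Moreover, a weak $\W^{1,p}$ limit of inner-stationary homeomorphisms can be a smooth diffeomorphism that is not inner-stationary.
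\end{corollary}

The range of $s$ in Theorem \ref{thm:main} cannot be enlarged, not even to the endpoint.

\begin{theorem}\label{thm:sharp}
Let $1<p<\infty$, $p\ne2$. If $h\in\W^{1,s_p}_{\loc}(\Omega,\R^2)$ is inner-stationary and $J_h$ is locally bounded, then $h\in\W^{1,r}_{\loc}(\Omega,\R^2)$ for every $r<\infty$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:sharp} assumes neither injectivity nor a sign of the Jacobian. We do not decide whether its homeomorphic solutions are locally Lipschitz, or what happens above $s_p$ when the Jacobian is unbounded.
\end{remark}

Both theorems rest on one observation. The tensor $T(Dh)$ is the cofactor matrix of a Hessian, and where $|Dh|^2$ is much larger than $|J_h|$ this Hessian nearly solves a Pucci equation. The critical integrability exponent of that equation is $s_p/p$. Below it, staircase laminates produce irregular solutions. They were introduced by Faraco \cite{Fa} and applied to nondivergence equations by Astala, Faraco and Sz\'ekelyhidi \cite{AFS}. Colombo and Tione \cite{CT} used them to find very weak $p$-harmonic functions, of infinite energy; see also \cite{KMSX}, and \cite{FMO} for homeomorphisms built from laminates.

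The new task here is to make the gradient of a homeomorphism climb such a staircase together with the stress, while its determinant stays fixed. This is done in Section \ref{sec:stair}, by different mechanisms for $p<2$ and $p>2$. The passage from laminates to solutions follows the method of M\"uller and \v Sver\'ak \cite{MS}, and we give it in full. In Theorem \ref{thm:sharp} we use the Beurling transform to transfer integrability between the terms of an inner-variational equation. Iwaniec, Onninen, Pankka and Radice \cite{IOPR} used this device to control the Jacobian by the gradient; we need it in the opposite direction.

\section{Preliminaries}

From now on $p\ne2$. Until the end of Section \ref{sec:main} we fix $s$ and the interval $\mathbb I=(\alpha,\beta)$ of Theorem \ref{thm:main}, and we put
\begin{equation}\label{eq:q}
k=\min\Big\{p-1,\frac1{p-1}\Big\}<1,\qquad q=\frac sp,\qquad\text{so that}\quad 1<q<\frac{s_p}p=\frac2{1+k}.
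\end{equation}

\subsection{States}
Write $T(F)=L\Sigma(F)$, where
\[
\Sigma(F)=|F|^{p-2}F^{\mathsf T}F,\qquad L\sigma=p\,\sigma-(\tr\sigma)I .
\]
Since $p\ne2$, the operator $L$ is an isomorphism of the space of symmetric matrices. For positive definite $\sigma$ we have
\begin{equation}\label{eq:g}
\Sigma(A)=\sigma\quad\Longleftrightarrow\quad A^{\mathsf T}A=g(\sigma):=(\tr\sigma)^{\frac2p-1}\sigma .
\end{equation}

A \emph{state} is a pair $Z=(F,\sigma)$ of $2\times2$ matrices with $\sigma$ symmetric. We look for a field of states $(Dh,\sigma)$ with $\Div L\sigma=0$ and with values in the closure of
\[
\K=\{(A,\Sigma(A)):\ \det A\in\mathbb I\}.
\]
The size of a state and its defect are measured by
\[
N(Z)=|F|^s+|\sigma|^q,\qquad \mathsf d(Z)=\min\{1,|\sigma-\Sigma(F)|\}.
\]

\subsection{Compatible states}
For a unit vector $n$, let $n^\perp$ be its rotation by $\pi/2$, and put
\[
D_n=n\otimes n+(p-1)\,n^\perp\otimes n^\perp,\qquad \pi_n(F,\sigma)=\big(Fn^\perp,(L\sigma)n\big)\in\R^4 .
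\]
Then $LD_n=p(p-2)\,n^\perp\otimes n^\perp$. Hence $\pi_nZ=\pi_nZ'$ if and only if
\begin{equation}\label{eq:comp}
Z'-Z=(a\otimes n,\ cD_n)\qquad\text{for some }a\in\R^2,\ c\in\R .
\end{equation}
In this case we call $Z$ and $Z'$ \emph{compatible}, with normal $n$. The function $\det F$ is affine on the line through two compatible states.

\begin{lemma}\label{lem:chart}
For every $n$, the restriction of $\pi_n$ to $\K$ is a local diffeomorphism into $\R^4$.
\end{lemma}

\begin{proof}
Use the coordinates $u=An^\perp$ and $v=An$ on $\K$. For fixed $u\neq0$ the function $W(v)=(|u|^2+|v|^2)^{p/2}$ has positive definite Hessian, and
\[
T(A)n=(v\cdot\nabla W-W)\,n+(u\cdot\nabla W)\,n^\perp .
\]
The derivative with respect to $v$ sends $\xi$ to $(v\cdot D^2W\xi)\,n+(u\cdot D^2W\xi)\,n^\perp$. It is invertible, because $u$ and $v$ are linearly independent.
\end{proof}

\begin{lemma}[Shears]\label{lem:shear}
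Let $e_1,e_2$ be orthonormal, $\det F>0$ and $|Fe_2|<b$. Then $(F,\sigma)$ lies strictly between two compatible states $(F_\pm,\sigma)$ with
\[
\det F_\pm=\det F,\qquad F_\pm e_1=Fe_1,\qquad |F_\pm e_2|=b .
\]
\end{lemma}

\begin{proof}
Take $F_\pm=F+t_\pm(Fe_1)\otimes e_2$, where $t_-<0<t_+$ are the two roots of $|Fe_2+tFe_1|=b$.
\end{proof}

\subsection{Splittings}
Let $\U$ be an open set of states, disjoint from $\K$, on which $\det F\in\mathbb I$.

\begin{definition}\label{def:split}
The relation ``$Z$ \emph{splits into} $\nu$'', between states and probability measures, is generated by two rules.
\begin{enumerate}[(a)]
\item Every $Z\in\U$ splits into the Dirac mass $\delta_Z$.
\item Let $Z_0$ and $Z_1$ be compatible, and let $Z_1$ split into $\nu_1$. Suppose that either $Z_0$ splits into $\nu_0$, or $Z_0\in\K$ and $\nu_0=\delta_{Z_0}$. Then $(1-\lambda)Z_0+\lambda Z_1$ splits into $(1-\lambda)\nu_0+\lambda\nu_1$ for all $0<\lambda\le1$.
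\end{enumerate}
We denote by $\V$ the set of states that split into some measure.
\end{definition}

The following facts are immediate by induction on the rules. If $Z$ splits into $\nu$, then $\nu$ has finite support in $\K\cup\U$, its barycenter is $Z$, and $\nu(\U)>0$. On $\V$ we have $\det F\in\mathbb I$. Splittings can be iterated: if each $\delta_{Z'}$ with $Z'\in\U$ occurring in $\nu$ is replaced by a measure into which $Z'$ splits, then $Z$ splits into the result.

\begin{lemma}\label{lem:stable}
Let $Z$ split into $\nu$. Then every state close enough to $Z$ splits into a measure obtained from $\nu$ by moving its point masses arbitrarily little, within $\K$ and within $\U$ respectively. In particular, $\V$ is open.
\end{lemma}

\begin{proof}
We use induction; rule (a) is clear. Let $Z=(1-\lambda)Z_0+\lambda Z_1$ be as in (b), with normal $n$, and let $Z'$ be close to $Z$. If both $Z_0$ and $Z_1$ split, translate them by $Z'-Z$ and apply the induction hypothesis.

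If $Z_0\in\K$, Lemma \ref{lem:chart} gives $Z_0'\in\K$ close to $Z_0$ with $\pi_nZ_0'=\pi_nZ'$. The state $Z_1'=\lambda^{-1}\big(Z'-(1-\lambda)Z_0'\big)$ is compatible with $Z_0'$ and close to $Z_1$, so the induction hypothesis applies to it.
\end{proof}

\subsection{Test fields}
A \emph{test field} in an open set is a field of states
\[
Y=\big(D\varphi,\ L^{-1}\cof D^2\psi\big),
\]
where $\varphi$ (with values in $\R^2$) and $\psi$ (real) are smooth and compactly supported there. It has mean zero, and its second component $\sigma$ satisfies $\Div L\sigma=0$.

Let $Q$ be the open unit square. A test field in $Q$ is transferred to a square $x_\circ+tQ$ by means of the potentials $t\varphi((x-x_\circ)/t)$ and $t^2\psi((x-x_\circ)/t)$. We call the result a \emph{copy}. It has the same distribution of values, with respect to normalized area, as the original.

\begin{lemma}\label{lem:osc}
Let $Z=(1-\lambda)Z_0+\lambda Z_1$, where $Z_0,Z_1$ are compatible and $0<\lambda<1$, and let $\eps>0$. There is a test field $Y$ in $Q$ such that $Z+Y$ stays within $\eps$ of the segment $[Z_0,Z_1]$, and equals $Z_0$ and $Z_1$ on disjoint open sets of area greater than $1-\lambda-\eps$ and $\lambda-\eps$, respectively.
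\end{lemma}

\begin{proof}
Write $Z_1-Z_0$ as in \eqref{eq:comp}. Choose a smooth $1$-periodic function $G$ such that $-\lambda\le G''\le1-\lambda$, and such that $G''$ equals $-\lambda$ and $1-\lambda$ on open subsets of $(0,1)$ of length close to $1-\lambda$ and $\lambda$. Let $0\le\chi\le1$ be a cutoff function in $Q$, equal to $1$ on an open set of area close to $1$. Put
\[
\varphi=\frac{\chi}{m}\,G'(m\,x\cdot n)\,a,\qquad \psi=p(p-2)\,c\,\frac{\chi}{m^2}\,G(m\,x\cdot n).
\]
Then $Y=\chi\,G''(m\,x\cdot n)(Z_1-Z_0)+O(1/m)$, with no error term on that open set. Take $m$ large.
\end{proof}

\subsection{Two facts from elliptic theory}

\begin{lemma}\label{lem:beltrami}
Let $0<\kappa<1$ and $1+\kappa<t\le2$, and let $\mu$ be measurable with $|\mu|\le\kappa$. If $f\in\W^{1,1+\kappa}_{\loc}$ and $f_{\bar z}-\mu f_z\in\Leb^t_{\loc}$, then $f\in\W^{1,t}_{\loc}$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the Beurling transform. By \cite{AIS}, the operator $I-\mu\mathcal S$ is invertible on $\Leb^t(\mathbb C)$ for $1+\kappa<t<1+1/\kappa$. On a relatively compact disk we therefore find $\tilde f\in\W^{1,t}$ with $\tilde f_{\bar z}-\mu\tilde f_z=f_{\bar z}-\mu f_z$. By \cite{PV}, solutions of the homogeneous equation of class $\W^{1,1+\kappa}_{\loc}$ belong to $\W^{1,2}_{\loc}$. Apply this to $f-\tilde f$.
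\end{proof}

For a symmetric matrix $X$ with eigenvalues $\lambda_1,\lambda_2$, put
\[
P(X)=(\lambda_1^++\lambda_2^+)-(p-1)(\lambda_1^-+\lambda_2^-).
\]
This is one of the two Pucci extremal operators with ellipticity constants $1$ and $p-1$.

\begin{lemma}\label{lem:pucci}
Let $2<t<\infty$. If $\psi\in\W^{2,2}_{\loc}$ in a planar domain and $P(D^2\psi)\in\Leb^t_{\loc}$, then $\psi\in\W^{2,t}_{\loc}$.
\end{lemma}

\begin{proof}
On a disk $B$, the Dirichlet problem for a Pucci extremal equation with right-hand side in $\Leb^t(B)$ and continuous boundary values has a solution in $\W^{2,t}_{\loc}(B)\cap\mathscr C(\overline B)$. This is \cite[Corollary 3.10]{CCKS}, which rests on \cite{Ca}. Solve it on a relatively compact disk with the data of $\psi$. The difference between the solution and $\psi$ satisfies a homogeneous, linear, uniformly elliptic equation in nondivergence form. It vanishes by Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}.
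\end{proof}

\section{Constructing the staircase}\label{sec:stair}

The \emph{level} $\ell(Z)$ of a state $Z=(F,\sigma)$ is the smaller eigenvalue of $\sigma$. The next proposition describes one step of the staircase. Part of the mass lands in $\K$, and the rest returns to $\U$ at a higher level.

\begin{proposition}\label{prop:step}
There are an open set $\U$, disjoint from $\K$, on which $\det F\in\mathbb I$ and $\ell>0$, and positive constants $C$, $c_\circ$ and $\theta<1<\gamma_\circ$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $N\le C\ell^q$ on $\U$.
\item For every compact set of matrices $F$ with $\det F\in\mathbb I$ there is one matrix $\sigma$ such that all the states $(F,\sigma)$ lie in $\U$.
\item Every $Z\in\U$ splits into a measure $\nu$ such that
\[
\int_\K N\,d\nu\le C\ell(Z)^q,\qquad \int_\U\ell^q\,d\nu\le\theta\,\ell(Z)^q,\qquad \nu(\U)\ge c_\circ ,
\]
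and $\ell\ge\gamma_\circ\ell(Z)$ at every point of $\U$ charged by $\nu$.
\end{enumerate}
\end{proposition}

The set $\U$ depends on positive parameters $\rho,\eta,b_1,b_2,\ell_\circ$, with $1<\rho<1/k$ and $\eta<\rho-1$. Let $\ell\le\ell'$ be the eigenvalues of $\sigma$, and $e_1,e_2$ corresponding unit eigenvectors. We define $\U$ by the conditions
\begin{equation}\label{eq:U}
\det F\in\mathbb I,\qquad \ell>\ell_\circ,\qquad \Big|\frac{\ell'}{\ell}-\rho\Big|<\eta,\qquad |Fe_i|<b_i\,\ell^{1/p}\quad(i=1,2).
\end{equation}
It is open, since the eigenvalues are distinct. Property (i) is clear, and (ii) holds with $\sigma$ a large multiple of $\diag(1,\rho)$. By \eqref{eq:g}, a state in $\U\cap\K$ would have $\det F$ comparable to $\ell^{2/p}$. Hence $\U\cap\K=\emptyset$ when $\ell_\circ$ is large.

It remains to choose the parameters and prove (iii). The scaling $(F,\sigma)\mapsto(tF,t^p\sigma)$ preserves compatibility and the relation $\sigma=\Sigma(F)$. We may therefore assume that, in the basis $e_1,e_2$,
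\begin{equation}\label{eq:normal}
\sigma=\diag(1,y),\quad |y-\rho|<\eta,\quad |Fe_i|<b_i,\quad 0<\det F<\beta\,\ell_\circ^{-2/p}.
\end{equation}
All the states constructed below have the same determinant as $F$. Thus the condition $\det F\in\mathbb I$ is restored on scaling back. They are also uniformly bounded, which gives the first inequality in (iii).

\subsection{The case $p<2$}
Here $k=p-1$ and $D_{e_1}=\diag(1,k)$. Put
\[
\gamma=\frac{\rho-k}{1-k\rho}>1 .
\]
Then $\gamma=1$ at $\rho=1$, and
\[
\frac{d\log\gamma}{d\log\rho}=\frac{1-k^2}{1+k^2-k(\rho+\rho^{-1})} .
\]
This derivative equals $\frac{1+k}{1-k}=\big(\frac2p-1\big)^{-1}$ at $\rho=1$, and is strictly larger for $1<\rho<1/k$. Since $q<2/p$, we can fix $\rho$ close to $1$ so that
\begin{equation}\label{eq:rho}
\gamma^q<\rho\gamma<\gamma^{2/p}.
\end{equation}
Let $b_0=(\rho-k)^{1/p}$. By the second inequality in \eqref{eq:rho} we can fix $b_1$ and $b_2$ with
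\begin{equation}\label{eq:b}
b_2<b_0,\qquad b_0<b_1\gamma^{1/p},\qquad \rho\gamma\,b_1<b_2\gamma^{1/p}.
\end{equation}
In this subsection $o(1)$ denotes quantities that tend to zero as $\eta\to0$ and $\ell_\circ\to\infty$, uniformly over the states \eqref{eq:normal}.

\smallskip\noindent\textbf{Step 1. A state in $\K$.} For $0\le c\le1$ let $\sigma_c=\diag(1-c,\,y-kc)$. The determinant of $g(\sigma_c)$ is comparable to $1-c$. So there is $c=1-o(1)$ in $(0,1)$ for which $\det g(\sigma_c)=(\det F)^2$. For this $c$,
\[
g(\sigma_c)=\diag(a^2,b^2),\qquad ab=\det F,\qquad b=b_0+o(1),\qquad a=o(1).
\]
In particular $b>b_2$. By Lemma \ref{lem:shear}, the state $Z$ lies between two compatible states of the form $Z'=(F',\sigma)$ with $F'e_1=Fe_1$ and $|F'e_2|=b$. We treat each of them in the same way.

Define $A$ by
\[
Ae_2=F'e_2,\qquad Ae_1\perp Ae_2,\qquad \det A=\det F .
\]
Then $A^{\mathsf T}A=g(\sigma_c)$, so $\Sigma(A)=\sigma_c$. The state $X=(A,\sigma_c)$ is compatible with $Z'$, with normal $e_1$.

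\smallskip\noindent\textbf{Step 2. The return to $\U$.} Put
\[
t=\frac{\rho y-1}{1-k\rho},\qquad Z''=(F'',\sigma'')=Z'+\frac tc\,(Z'-X).
\]
Then $1+t=\rho\gamma+o(1)$, and $Z'$ lies between $X$ and $Z''$. The weight of $Z''$ is
\[
\frac c{c+t}=\frac1{\rho\gamma}+o(1).
\]
We have $\sigma''=\diag(1+t,\,y+kt)$, and $t$ was chosen so that $1+t=\rho(y+kt)$. Thus the eigenvalue ratio of $\sigma''$ is exactly $\rho$, its level is $\gamma+o(1)$, and the two eigenvectors have exchanged roles. Moreover,
\[
|F''e_2|=b_0+o(1),\qquad |F''e_1|\le\Big(1+\frac tc\Big)b_1+\frac tc\,a=\rho\gamma\,b_1+o(1).
\]
By \eqref{eq:b}, the state $Z''$ belongs to $\U$ after scaling back, provided that $\eta$ is small and $\ell_\circ$ is large.

We have split $Z$ into a measure $\nu$ with $\nu(\U)=(\rho\gamma)^{-1}+o(1)$, and with $\ell=\gamma+o(1)$ on its part in $\U$. Now (iii) follows from the first inequality in \eqref{eq:rho}.

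\subsection{The case $p>2$}
Here $k=1/(p-1)$. In this case $F$ is kept small compared with the level, and the normals are tilted slightly away from the eigenvectors. Put
\[
\vartheta=\frac{\rho(1-k\rho)}{\rho-k},\qquad m_1=(1-k\rho)^{1/p},\qquad m_2=(\rho-k)^{1/p}.
\]
Since $\vartheta\to1$ as $\rho\to1$, by \eqref{eq:q} we can fix $\rho$ close to $1$ so that
\begin{equation}\label{eq:rho2}
q\,(k\rho+\vartheta)<1+\vartheta .
\end{equation}
For a small $\eps>0$ we take $b_1=b_2=\eps$ and $\eta=\eps^3$, and we take $\ell_\circ$ so large that $\det F<\eps^4$ in \eqref{eq:normal}. The constants implied by $O(\cdot)$ below depend only on $p$, $q$ and $\rho$.

\begin{lemma}\label{lem:tilt}
Let $a$ be a unit vector, and let $(F,\sigma)$ be a state with
\[
\det F>0,\qquad F=\eps\,a\otimes(e_1+e_2)+O(\eps^2),\qquad \sigma=\diag(1,\rho)+O(\eps^2).
\]
If $\eps$ is small, then for each $i\in\{1,2\}$ there is a matrix $A$ such that $(A,\Sigma(A))$ is compatible with $(F,\sigma)$, $\det A=\det F$, and
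\[
A=m_i\,a\otimes e_i+O(\eps),\qquad \Sigma(A)=m_i^p\,e_i\otimes e_i+O(\eps).
\]
\end{lemma}

\begin{proof}
Let $\tau=L\sigma$. Then $e_i\cdot\tau e_i=(p-1)m_i^p+O(\eps^2)$. Let $n$ be obtained by rotating $e_i$ through an angle $\phi$ in a fixed small interval about $0$. Put $u=Fn^\perp\ne0$, and let $v$ be the component of $Fn$ orthogonal to $u$. For $\zeta\in\R$ define $A$ by
\[
An^\perp=u,\qquad An=v+\zeta\,u/|u| .
\]
Then $\det A=\det F$. With $m^2=|A|^2=|u|^2+|v|^2+\zeta^2$, the remaining compatibility condition $T(A)n=\tau n$ reads
\begin{align}
m^{p-2}\big((p-1)m^2-p|u|^2\big)&=n\cdot\tau n,\label{eq:nn}\\
p\,m^{p-2}|u|\,\zeta&=n^\perp\cdot\tau n.\label{eq:nt}
\end{align}

The left side of \eqref{eq:nn} is increasing in $m$ wherever it is positive. So \eqref{eq:nn} has a unique positive root $m=m_i+O(\eps+|\phi|)$, which is continuous in $\phi$. Since $|u|+|v|=O(\eps)$, it determines two continuous choices $\zeta=\pm(m^2-|u|^2-|v|^2)^{1/2}$.

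For either choice the left side of \eqref{eq:nt} is $O(\eps)$, uniformly in $\phi$. The right side is $\pm p(\rho-1)\sin\phi\cos\phi+O(\eps^2)$. By the intermediate value theorem, \eqref{eq:nt} has a solution with $\phi=O(\eps)$.

In this range of angles $u/|u|=\varsigma a+O(\eps)$, where the sign $\varsigma=\pm1$ does not depend on $\phi$. Choose $\zeta$ with the sign $\varsigma$. Then $An=m_ia+O(\eps)$ and $An^\perp=O(\eps)$, and the expansions follow.
\end{proof}

\noindent\textbf{Step 1. Two shears.} Apply Lemma \ref{lem:shear} first to the second column and then to the first. This reduces the problem to four states $Z'=(F',\sigma)$ with $|F'e_1|=|F'e_2|=\eps$. We treat each of them in the same way. The sine of the angle between the two columns is less than $\eps^2$. After changing the sign of $e_2$ if necessary, we have
\[
F'=\eps\,a\otimes(e_1+e_2)+O(\eps^3)
\]
for some unit vector $a$.

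\smallskip\noindent\textbf{Step 2. Two states in $\K$.} Let $X_1$ be the state that Lemma \ref{lem:tilt} provides for $Z'$ with $i=1$, and put
\[
Z''=Z'+\eps^2(Z'-X_1).
\]
The lemma applies again to $Z''$. Let $X_2$ be the state that it provides with $i=2$. For $0<t<2\vartheta$ put
\[
Z_t=(F_t,\sigma_t)=Z''+t\eps^2(Z''-X_2).
\]
Since
\[
\begin{aligned}
\diag(1,\rho)-m_1^p\,e_1\otimes e_1&=\diag(k\rho,\rho),\\
\diag(1,\rho)-m_2^p\,e_2\otimes e_2&=\diag(1,k),
\end{aligned}
\]
we obtain, uniformly in $t$,
\begin{align}
F_t&=a\otimes\big((\eps-m_1\eps^2)e_1+(\eps-tm_2\eps^2)e_2\big)+O(\eps^3),\label{eq:Ft}\\
\sigma_t&=\diag\big(1+\eps^2(k\rho+t),\ \rho+\eps^2(\rho+kt)\big)+O(\eps^3).\label{eq:st}
\end{align}

\smallskip\noindent\textbf{Step 3. The return to $\U$.} By \eqref{eq:st}, the eigenvalues $\ell_t<\ell_t'$ of $\sigma_t$ satisfy
\[
\ell_t'-\rho\,\ell_t=\eps^2(\rho-k)(\vartheta-t)+O(\eps^3).
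\]
So there is $t=\vartheta+O(\eps)$ for which $\ell_t'=\rho\,\ell_t$. Fix this $t$. Then
\[
\ell_t=1+\eps^2(k\rho+\vartheta)+O(\eps^3)>1 .
\]
The unit eigenvectors of $\sigma_t$ are $e_i+O(\eps^3)$. By \eqref{eq:Ft}, their images under $F_t$ are shorter than $\eps$. Hence $Z_t$ belongs to $\U$ after scaling back.

Now $Z''$ lies between $X_2$ and $Z_t$, and $Z'$ lies between $X_1$ and $Z''$. The weight of $Z_t$ in the resulting splitting of $Z'$ is
\[
\frac1{(1+\eps^2)(1+t\eps^2)}=1-\eps^2(1+\vartheta)+O(\eps^3).
\]
Averaging over the four states $Z'$, we split $Z$ into a measure $\nu$ with
\[
\int_\U\ell^q\,d\nu=1-\eps^2\big(1+\vartheta-q(k\rho+\vartheta)\big)+O(\eps^3).
\]
By \eqref{eq:rho2}, property (iii) holds once $\eps$ is fixed small enough. This completes the proof of Proposition \ref{prop:step}. \qed

\section{From splittings to fields}

We keep the set $\U$ and the constants of Proposition \ref{prop:step}. Fix $r\ge1$ with $c_\circ\gamma_\circ^{\,r}\ge2$. Define a weight on $\K\cup\U$ by
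\[
w=N\quad\text{on }\K,\qquad w=\frac{C}{1-\theta}\,\ell^q\quad\text{on }\U .
\]
Then $w\ge N$, and the measure in Proposition \ref{prop:step}(iii) satisfies
\begin{equation}\label{eq:iter}
\int w\,d\nu\le w(Z),\qquad \nu(\U)\le\theta,\qquad \int_\U\ell^r\,d\nu\ge2\,\ell(Z)^r .
\end{equation}
For $Z\in\V$ put
\[
\Gamma(Z)=\inf\Big\{\int w\,d\nu:\ Z\text{ splits into }\nu\Big\}.
\]
By Lemma \ref{lem:stable}, $\Gamma$ is upper semicontinuous, and hence bounded on compact subsets of $\V$. Since $N$ is convex, $\Gamma\ge N$.

\begin{lemma}\label{lem:real}
Let $Z$ split into $\nu$. Let $\Theta$ be a continuous vector-valued function on the space of states, and let $\eps>0$. There is a test field $Y$ in $Q$ such that $Z+Y$ takes values in $\V$ and
\[
\int_Q\Gamma(Z+Y)\,dx<\int w\,d\nu+\eps,\qquad \Big|\int_Q\Theta(Z+Y)\,dx-\int\Theta\,d\nu\Big|<\eps .
\]
\end{lemma}

\begin{proof}
We use induction on the rules of Definition \ref{def:split}. In case (a) take $Y=0$. In case (b) we may assume that $\lambda<1$.

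\underline{Case 1}. Both $Z_0$ and $Z_1$ split. Let $Y_0$ and $Y_1$ be the fields given by the induction hypothesis, with error $\eps/2$. The segment $[Z_0,Z_1]$ is a compact subset of $\V$, so $\Gamma$ and $\Theta$ are bounded on a fixed neighborhood of it in $\V$. Apply Lemma \ref{lem:osc} with a small error. Fill all but a small part of the open set on which the field equals $Z_i$ with finitely many disjoint squares, and add a copy of $Y_i$ in each square.

On the rest of $Q$ the values lie in that fixed neighborhood, and the area of the rest is as small as we please. Both inequalities follow.

\underline{Case 2}. $Z_0\in\K$ and $\nu_0=\delta_{Z_0}$. For $0<\eta<\lambda$ put $\tilde Z_0=(1-\eta)Z_0+\eta Z_1$. The segment $[\tilde Z_0,Z_1]$ lies in $\V$ and contains $Z$, and
\[
\Gamma(\tilde Z_0)\le(1-\eta)\,w(Z_0)+\eta\int w\,d\nu_1 .
\]
As $\eta\to0$, the value $\Theta(\tilde Z_0)$ tends to $\Theta(Z_0)$, and the weight of $Z_1$ in $Z$ tends to $\lambda$. Fix a small $\eta$ and argue as in Case 1, with $\tilde Z_0$ in place of $Z_0$ and with $Y_0=0$.
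\end{proof}

For a state or a field of states $Z$, we write $\sigma(Z)$ for its second component.

\begin{lemma}\label{lem:local}
For every $Z\in\V$ and $\eps>0$ there is a test field $Y$ in $Q$ such that $Z+Y$ takes values in $\V$ and
\[
\int_Q\Gamma(Z+Y)<\Gamma(Z)+\eps,\qquad \int_Q\mathsf d(Z+Y)<\eps,\qquad \int_Q|\sigma(Z+Y)|^r>\frac1\eps .
\]
\end{lemma}

\begin{proof}
Split $Z$ into a measure $\nu$ with $\int w\,d\nu<\Gamma(Z)+\eps/2$. Apply Proposition \ref{prop:step}(iii) at all of its points in $\U$, and repeat this $j$ times. By \eqref{eq:iter}, the resulting measure $\nu_j$ satisfies
\[
\int w\,d\nu_j\le\int w\,d\nu,\qquad \int\mathsf d\,d\nu_j\le\nu_j(\U)\le\theta^j,
\]
and
\[
\int|\sigma|^r\,d\nu_j\ge2^j\int_\U\ell^r\,d\nu .
\]
The last integral is positive. Take $j$ large and apply Lemma \ref{lem:real} with $\Theta=(\mathsf d,|\sigma|^r)$.
\end{proof}

\begin{lemma}\label{lem:global}
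Let $Z\colon\overline\Omega\to\V$ be continuous, let $B_1,\dots,B_j\subset\Omega$ be disks, and let $\eps>0$. There is a sequence of test fields $Y^m$ in $\Omega$ such that $Z+Y^m$ takes values in $\V$ and, for all $m$ and all $i\le j$,
\begin{gather*}
\int_\Omega\Gamma(Z+Y^m)<\int_\Omega\Gamma(Z)+\eps,\qquad \int_\Omega\mathsf d(Z+Y^m)<\eps,\\
\int_{B_i}|\sigma(Z+Y^m)|^r>\frac1\eps .
\end{gather*}
Moreover, the $Y^m$ are uniformly bounded, and their potentials $\varphi^m,\psi^m$ tend to zero uniformly.
\end{lemma}

\begin{proof}
Let $\eps'>0$. For a Lebesgue point $x$ of $\Gamma\circ Z$, let $Y_x$ be the field that Lemma \ref{lem:local} gives for $Z(x)$ and $\eps'$. For small $\eta>0$, the closed $\eta$-neighborhood of the range of $Z(x)+Y_x$ lies in $\V$.

Replace $\Gamma$ and $\mathsf d$ in the three integrals of Lemma \ref{lem:local} by their suprema over balls of radius $\eta$, and $|\sigma|^r$ by its infimum over such balls. By upper semicontinuity and dominated convergence, the three inequalities remain true if $\eta$ is small.

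On all sufficiently small squares centered at $x$ we have $|Z-Z(x)|<\eta$, and the mean of $\Gamma\circ Z$ exceeds $\Gamma(Z(x))-\eps'$. By Vitali's theorem, finitely many disjoint squares of this kind, of diameter less than $\eps'$, cover $\Omega$ up to a set of area less than $\eps'$.

Divide each of these squares into $m^2$ equal squares, and place a copy of the corresponding $Y_x$ in each. Let $Y^m$ be the sum of the copies. Then
\[
\int_\Omega\Gamma(Z+Y^m)\le\int_\Omega\Gamma(Z)+2\eps'|\Omega|,\qquad \int_\Omega\mathsf d(Z+Y^m)\le\eps'(|\Omega|+1).
\]
If $\eps'$ is small, the squares contained in $B_i$ cover at least half of $B_i$. The third integral is then at least $|B_i|/(2\eps')$. It remains to take $\eps'$ small. The last assertion follows from the definition of copies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\noindent\textbf{Step 1. The approximating sequence.} By Proposition \ref{prop:step}(ii) there is a constant matrix $\sigma_0$ such that $Z_0=(Dh_\circ,\sigma_0)$ maps $\overline\Omega$ into $\U$. Put $h_0=h_\circ$. Choose disks $B_1,B_2,\dots$ with $2B_i\Subset\Omega$ such that every disk in $\Omega$ contains some $2B_i$.

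Using Lemma \ref{lem:global}, we add test fields successively and obtain smooth fields $Z_j=(Dh_j,\sigma_j)\colon\overline\Omega\to\V$. They satisfy $\Div L\sigma_j=0$ and, for $1\le i\le j$,
\begin{equation}\label{eq:seq}
\begin{gathered}
\int_\Omega\Gamma(Z_j)\le\int_\Omega\Gamma(Z_0)+1-2^{-j},\\
\int_\Omega\mathsf d(Z_j)<2^{-j},\qquad \|\sigma_j\|_{\Leb^r(B_i)}>j .
\end{gathered}
\end{equation}

Each $h_j$ has Jacobian in $\mathbb I$ and agrees with $h_\circ$ outside a compact subset of $\Omega$. Hence $h_j\circ h_\circ^{-1}$, extended by the identity, is a proper local diffeomorphism of the plane, and so a diffeomorphism. Thus $h_j$ maps $\overline\Omega$ homeomorphically onto $h_\circ(\overline\Omega)$.

At each stage the index $m$ in Lemma \ref{lem:global} is still free, and we choose it as follows. Once $Z_j$ has been constructed, $j\ge1$, put
\[
\mu_j=\min\{|h_j(x)-h_j(x')|:\ x,x'\in\overline\Omega,\ |x-x'|\ge2^{-j}\diam\Omega\}>0 .
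\]
Extend all fields by zero outside $\Omega$. Choose a standard mollifier $\omega_j$ of radius less than $1/j$ such that
\begin{equation}\label{eq:moll}
\|Z_j-\omega_j*Z_j\|_{\Leb^1(\Omega)}<2^{-j},\qquad \|\omega_j*\sigma_j\|_{\Leb^r(B_i)}>j\quad(i\le j).
\end{equation}
In the passage from $Z_j$ to $Z_{j+1}$, $j\ge0$, take $m$ so large that
\begin{gather}
\|h_{j+1}-h_j\|_\infty<2^{-j-2}\min\{\delta,\mu_1,\dots,\mu_j\},\label{eq:unif}\\
\|\omega_i*(Z_{j+1}-Z_j)\|_\infty<2^{-j}\qquad(1\le i\le j).\label{eq:weak}
\end{gather}
This is possible because the potentials tend to zero uniformly.

\smallskip\noindent\textbf{Step 2. The limit is a homeomorphism.} By \eqref{eq:unif}, the $h_j$ converge uniformly to a continuous map $h$ of $\overline\Omega$ onto $h_\circ(\overline\Omega)$ that satisfies (i). Also $\|h-h_j\|_\infty\le\mu_j/4$ for every $j\ge1$. So $h$ is injective, and hence a homeomorphism.

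\smallskip\noindent\textbf{Step 3. The limit is inner-stationary.} Since $N\le\Gamma$, it follows from \eqref{eq:seq} that $Dh_j$ is bounded in $\Leb^s$ and $\sigma_j$ is bounded in $\Leb^q$, independently of $\delta$. Let $Z=(Dh,\sigma)$ be the weak limit of a subsequence. Then $\Div L\sigma=0$, and \eqref{eq:weak} gives
\begin{equation}\label{eq:tail}
\|\omega_j*(Z-Z_j)\|_\infty\le2^{1-j}.
\end{equation}
Therefore, with norms in $\Leb^1(\Omega)$,
\[
\|Z_j-Z\|\le\|Z_j-\omega_j*Z_j\|+\|\omega_j*(Z_j-Z)\|+\|\omega_j*Z-Z\|\longrightarrow0 .
\]
A subsequence converges almost everywhere. Thus $\alpha\le J_h\le\beta$ and, by \eqref{eq:seq}, $\mathsf d(Z)=0$ almost everywhere. This means that $L\sigma=T(Dh)$, which proves (iii).

The inverses $h_j^{-1}$ converge uniformly to $h^{-1}$, and
\[
\int_{h_\circ(\Omega)}|Dh_j^{-1}|^s=\int_\Omega|Dh_j|^sJ_{h_j}^{1-s}\le\alpha^{1-s}\int_\Omega|Dh_j|^s .
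\]
This completes the proof of (ii).

\smallskip\noindent\textbf{Step 4. Irregularity in every disk.} By \eqref{eq:moll} and \eqref{eq:tail}, for each $i$ we have $\|\omega_j*\sigma\|_{\Leb^r(B_i)}\to\infty$ as $j\to\infty$. Hence $\sigma\notin\Leb^r(2B_i)$. Since $|\sigma|=|\Sigma(Dh)|\le|Dh|^p$, the function $|Dh|^{pr}$ is integrable over no disk in $\Omega$. The Jacobian of $h$ is bounded, so Theorem \ref{thm:sharp}, proved independently below, gives (iv). \qed

\section{Proof of Theorem \ref{thm:sharp}}

We work in a disk on which $J_h$ is bounded. Put
\[
\kappa=\frac{|p-2|}{p},\qquad\text{so that}\quad 1+\kappa=\frac{s_p}{p}.
\]
The matrix field $T(Dh)$ is symmetric, divergence free and of class $\Leb^{1+\kappa}_{\loc}$. Applying the Poincar\'e lemma twice, we find a real function $\psi\in\W^{2,1+\kappa}_{\loc}$ with $D^2\psi=\cof T(Dh)$.

Let $b$ be the smaller singular value of $Dh$, and put
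\[
E=|Dh|^p,\qquad R=|Dh|^{p-2}b^2,
\]
with $R=0$ where $Dh=0$. The eigenvalues of $T(Dh)$, and hence of $D^2\psi$, are
\begin{equation}\label{eq:eig}
(p-1)E-pR\ \ge\ -E+pR .
\end{equation}
In particular $\Delta\psi=(p-2)E$. Since $b\le|Dh|$ and $b^2\le|J_h|$, we also have
\begin{equation}\label{eq:R}
0\le R\le|J_h|^{1/2}\,|Dh|^{p-1}.
\end{equation}

\begin{lemma}\label{lem:transfer}
If $1+\kappa<t<\infty$ and $R\in\Leb^t_{\loc}$, then $E\in\Leb^t_{\loc}$.
\end{lemma}

\begin{proof}
\underline{Case 1}. $t\le2$. Let $f=\psi_z$. By \eqref{eq:eig},
\[
f_{\bar z}=\frac{p-2}4\,E,\qquad |f_z|=\frac p4\,(E-2R).
\]
Hence
\[
f_{\bar z}-\mu f_z=\frac{p-2}2\,R,\qquad\text{where}\quad \mu=\frac{p-2}{p}\,\frac{\overline{f_z}}{|f_z|}
\]
and $\mu=0$ where $f_z=0$. Since $|\mu|\le\kappa$, Lemma \ref{lem:beltrami} gives $\psi\in\W^{2,t}_{\loc}$.

\underline{Case 2}. $t>2$. By Case 1, $\psi\in\W^{2,2}_{\loc}$. The operator $P$ is a Lipschitz function of the eigenvalues, and it vanishes when they are $(p-1)E$ and $-E$. So \eqref{eq:eig} shows that $|P(D^2\psi)|\le C_pR$. Lemma \ref{lem:pucci} gives $\psi\in\W^{2,t}_{\loc}$.

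In both cases $E=\Delta\psi/(p-2)$ belongs to $\Leb^t_{\loc}$.
\end{proof}

Suppose now that $|Dh|\in\Leb^{t}_{\loc}$ for some $t\ge s_p$. By \eqref{eq:R}, we have $R\in\Leb^{t/(p-1)}_{\loc}$, and
\[
\frac t{p-1}>\frac{s_p}p=1+\kappa .
\]
Lemma \ref{lem:transfer} then yields $|Dh|\in\Leb^{tp/(p-1)}_{\loc}$. Starting from $t=s_p$ and iterating, we reach every finite exponent. \qed

\end{document}
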